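\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cd}{{\mathcal D}}

\begin{document}

\title{A Short Analysis of the Triangle-Free Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The triangle-free process builds a graph on $n$ vertices one edge at a time,
each new edge being uniformly random among those that create no triangle.
Bohman proved that asymptotically almost surely the final graph has
$\Theta(n^{3/2}\sqrt{\log n})$ edges and independence number
$\Theta(\sqrt{n\log n})$. We give a short, self-contained proof. The main new
step bounds the probability that a given set stays independent by a single
supermartingale. It needs no bound on degrees, no concentration for the number
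of available pairs in the set, and no special treatment of vertices with many
neighbors in the set.
\end{abstract}

\section{Introduction}

Call a pair of vertices in a triangle-free graph {\bf open} if it is not an edge
and adding it would create no triangle. The triangle-free process starts from
the empty graph $G_0$ on $[n]$ and obtains $G_{i+1}$ from $G_i$ by adding a
uniformly random open pair. It stops, after a random number $M$ of steps, when
no pair is open. We study $M$ and the independence number $\alpha(G_M)$.

The first bounds on these quantities are due to Erd\H{o}s, Suen and Winkler
\cite{esw}. Bohman \cite{b} found the order of magnitude of both, confirming a
conjecture of Spencer \cite{s}. His method was extended to the $H$-free process
by Bohman and Keevash \cite{bk1}, and Wolfovitz \cite{wolf} studied the early
evolution by branching processes. The asymptotic value of $M$ was determined,
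by much longer arguments, by Bohman and Keevash \cite{bk2} and by Fiz
Pontiveros, Griffiths and Morris \cite{fgm}.

Much of the interest in the process comes from the Ramsey number $R(3,\ell)$,
whose order of magnitude is $\ell^2/\log\ell$. The upper bound is due to Ajtai,
Koml\'os and Szemer\'edi \cite{aks}. Kim \cite{kim} proved the lower bound with
a semi-random variant of the process, and Guo and Warnke \cite{gw} simplified
his argument. The best lower bound now comes from an overlay of blown-up random
graphs, due to Hefty, Horn, King and Pfender \cite{hhkp}, and with Harris
\cite{short} these authors have given a short proof of the order of magnitude.
These proofs concern other random graphs and do not give Bohman's theorem, which
we prove here in the following form.

\begin{theorem}\label{thm:main}
For $n$ sufficiently large, with probability at least $1-e^{-n^{1/5}}$,
\[
\tfrac1{11}\sqrt{n\log n}\;\le\;\frac{2M}{n}\;\le\;\alpha(G_M)\;\le\;
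11\sqrt{n\log n}.
\]
\end{theorem}

\begin{corollary}\label{cor:ramsey}
If $\ell\to\infty$ and $n\le \ell^2/(242\log\ell)$, then a.a.s.\ $G_M$ has no
independent set of size $\ell$. Hence $R(3,\ell)>\ell^2/(242\log \ell)$ for large
$\ell$.
\end{corollary}

\noindent
We also recover the two quantitative theorems from which Bohman deduces these
statements, with his failure probabilities (Theorem~\ref{thm:steps}). We do not
treat his extension to the $K_4$-free process.

Like Bohman's, our proof first follows the trajectory of the process and then
bounds the probability that a fixed set $K$ is independent. The principal
simplification is in the second part. The obstacle there is that one new edge
can destroy many open pairs in $K$, if an end of it has many neighbors in $K$.
To get around this, \cite{b} tracks the open pairs at each vertex in order to
bound the maximum degree, introduces a modified notion of open pair, proves a
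large deviation bound for the number of such pairs between any two sets, and
finds two subsets of $K$ on which the two notions nearly agree. Vertices with
many neighbors in $K$ are also treated separately in \cite{short}. We omit all
of these steps. We write down a guess for the conditional probability that $K$
survives and check that it is almost a supermartingale. Large steps enter the
check only through a sum of squares, which the codegrees control. A sum of
squares of one-step losses also appears in recent work of He \cite{he} on the
$H$-free process, where vertices with many neighbors in the set are first set
aside.

The first part is a streamlined form of the differential equations method
\cite{w}, applied to Bohman's variables. We run the process on a clock that makes
every trajectory constant or linear. One application of Gronwall's inequality,
in the manner of Darling and Norris \cite{dn} and Warnke \cite{war}, then
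replaces the separate error functions and martingale pairs of \cite{b}. Random
birth times for this process go back to \cite{esw,s}, and sampling faster as open
pairs become scarce is a feature of the semi-random method \cite{kim,gw}.

Here is the clock. Set
\[
T=\tfrac1{10}\sqrt{\log n},\qquad r=r(t)=\frac{e^{t^2}}{\sqrt n},
\]
so that $r'=2tr$, $e^{T^2}=n^{0.01}$, and $r\le n^{-0.49}$ on $[0,T]$. Give each
pair an independent Poisson process of intensity $r(t)$, and add the pair to the
graph if it is open at one of its arrival times. Let $G(t)$ be the graph at time
$t$. All open pairs are added at the same rate, so $G(t)$ passes through the
graphs $G_0,G_1,\dots,G_M$ of the triangle-free process.

Let $E$ be the number of edges of the current graph $G$, and $Q$ the number of
open pairs. Following \cite{b}, call a vertex $w\notin\{u,v\}$ {\bf open} for the
pair $uv$ if $uw$ and $vw$ are both open, {\bf partial} if one is open and the
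other is an edge, and {\bf complete} if both are edges. Let $X_{uv}$, $Y_{uv}$ and
$Z_{uv}$ count the vertices of these three kinds; thus $Z_{uv}$ is the codegree.
We evaluate these counts in $G-uv$. This makes no difference when $uv$ is a
non-edge, and it ensures that adding $uv$ itself does not change them. We rescale
by setting
\[
p=\frac{2E}{n^{3/2}},\qquad q=\frac{2rQ}{n^{3/2}},\qquad
x_{uv}=r^2X_{uv},\qquad y_{uv}=rY_{uv}.
\]

To see what to expect, note that $y_{uv}$ is the rate at which an open pair $uv$
acquires a common neighbor. If this rate is about $2t$ for all open pairs, then
the growth of $r$ cancels the loss of open pairs, and $q$ and $x_{uv}$ stay near
$1$. Then $p$ grows at rate $1$, and $y_{uv}$ grows at rate $2x_{uv}\approx2$, which
agrees with our assumption. Accordingly, define
\[
\delta=\delta(t)=\max\bigl\{\,|p-t|,\ |q-1|,\ |x_{uv}-1|,\ |y_{uv}-2t|\,\bigr\},
\]
where $uv$ ranges over the non-edges of $G(t)$. Given a parameter $L$, let $\tau$
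be the first time at which $\delta\ge1/\log n$ or some codegree is at least $L$,
with $\tau=T$ if this does not happen by time $T$. Our two main estimates hold for
$n$ sufficiently large.

\begin{theorem}\label{thm:traj}
Let $\log^2n\le L\le n^{0.21}$. With probability at least $1-e^{-L}$, throughout
$[0,T]$ we have $\delta\le Ln^{-0.22}$ and all codegrees are less than $L$. In
particular $\tau=T$ on this event.
\end{theorem}

\begin{theorem}\label{thm:ind}
Let $L=n^{0.21}$ and fix $s\in[T/2,T]$. Then
\[
\Pr\left(\tau=T\ \text{ and }\ \alpha(G(s))\ge\frac{1.1\sqrt n\log n}{s}\right)
\le e^{-\sqrt n}.
\]
\end{theorem}

\noindent
Take $L=n^{0.21}$ and $s=T$. Outside an event of probability
$e^{-n^{0.21}}+e^{-\sqrt n}$, we get $2M/n\ge p(T)\sqrt n\ge(T-1)\sqrt n$ and
$\alpha(G_M)\le\alpha(G(T))\le11\sqrt{n\log n}$. Also $2M/n\le\alpha(G_M)$, because
neighborhoods are independent. This proves Theorem~\ref{thm:main}.
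Corollary~\ref{cor:ramsey} is trivial for $n<\ell$, and otherwise follows from
$121\,n\log n<\ell^2$.

Section~\ref{sec:prelim} states two standard martingale lemmas.
Theorem~\ref{thm:traj} is proved in Section~\ref{sec:traj} and
Theorem~\ref{thm:ind} in Section~\ref{sec:ind}. Section~\ref{sec:steps} restates
the results in terms of steps, and Section~\ref{sec:mart} proves the two lemmas.

\section{Preliminaries}\label{sec:prelim}

We assume throughout that $n$ is large, and write $a=b\pm c$ for $|a-b|\le c$.

Two open pairs {\bf conflict} if they are two sides of a triangle whose third
side is an edge. An open pair $f$ conflicts with exactly $Y_f$ others. When $f$ is
added, the pairs that cease to be open are $f$ and those that conflict with it.

Let $F(t,G)$ be a real function, continuously differentiable in $t$. We write
$F(t)$ for $F(t,G(t))$, and set $\Delta_fF=F(t,G+f)-F(t,G)$. The {\bf drift} of
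$F$ is
\[
\cd F=\frac{\partial F}{\partial t}+r\sum_{f\text{ open}}\Delta_fF .
\]
In both lemmas, $\sigma\le T$ is a stopping time for the natural filtration. The
second lemma is a form of Freedman's inequality \cite{f}.

\begin{lemma}\label{lem:super}
Let $F\ge0$ and let $\beta(t,G)$ be continuous in $t$. If $\cd F\le\beta F$ at all
times $t<\sigma$, then $F(t)\exp(-\int_0^t\beta)$, stopped at $\sigma$, is a
supermartingale.
\end{lemma}

\begin{lemma}\label{lem:conc}
Let $J,B>0$ be constants. Suppose that at all times $t<\sigma$ we have
$|\Delta_fF|\le J$ for every open $f$, and
$r\sum_{f\text{ open}}|\Delta_fF|\le B$. Then for $0<a\le2BT$,
\[
\Pr\left(\sup_{t\le\sigma}\Bigl|F(t)-F(0)-\int_0^t\cd F\Bigr|\ge a\right)
\le2\exp\left(-\frac{a^2}{4JBT}\right).
\]
\end{lemma}

\section{Trajectory}\label{sec:traj}

We prove Theorem~\ref{thm:traj}. Consider a time $t<\tau$ and a non-edge $uv$.
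Since $\delta<1$ and $(2t+1)e^{-t^2}<1.6$, we have
\begin{equation}\label{eq:crude}
q\le2,\qquad x_{uv}\le2,\qquad y_{uv}\le2t+1,\qquad Y_{uv}+1\le2\sqrt n .
\end{equation}
Each open pair $g$ ceases to be open at rate
\begin{equation}\label{eq:rate}
r(Y_g+1)=y_g+r=2t\pm(\delta+r).
\end{equation}
In the next three subsections we find the drift and the largest jump of each
variable at such a time.

\subsection{Edges and open pairs}

Edges arrive at rate $rQ$. The factor $r$ in the definition of $q$ contributes
$2tq$ to its drift, and this cancels the main term of \eqref{eq:rate}. So
\begin{equation}\label{eq:dq}
\cd p=q,\qquad \cd q=\pm(\delta+r)q .
\end{equation}
By \eqref{eq:crude}, a new edge decreases $Q$ by at most $2\sqrt n$.

\subsection{Open vertices}

A vertex $w$ that is open for $uv$ is lost when the new edge is $uw$, is $vw$, or
conflicts with one of them. The pairs $uw$ and $vw$ do not conflict with each
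other, and a pair that conflicts with both must join $w$ to a common neighbor of
$u$ and $v$. Hence $w$ is lost at rate $y_{uw}+y_{vw}\pm Lr=4t\pm(2\delta+Lr)$. No
open vertices are created, and $(r^2)'=4tr^2$, so
\begin{equation}\label{eq:dx}
\cd x_{uv}=\pm(2\delta+Lr)\,x_{uv}.
\end{equation}
Each lost vertex accounts for a different lost open pair, so a new edge decreases
$X_{uv}$ by at most $2\sqrt n$.

\subsection{Partial vertices}

An open vertex $w$ becomes partial when $uw$ or $vw$ is added, so partial vertices
are created at rate $2rX_{uv}$. A partial vertex is lost when its open pair $g$
ceases to be open, except that by our convention the addition of $uv$ does not
count. This happens at rate $y_g$ or $y_g+r$, in either case $2t\pm(\delta+r)$.
Therefore
\begin{equation}\label{eq:dy}
\cd y_{uv}=2x_{uv}\pm(\delta+r)\,y_{uv}.
\end{equation}
A new edge disjoint from $uv$ can change the status only of its own two ends. If
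the new edge is $uz$ with $z\ne v$, and it destroys a partial vertex $w\ne z$, then
$uw$ is the open pair of $w$ and both $zw$ and $vw$ are edges. There are at most
$Z_{zv}<L$ such $w$. The case of an edge $vz$ is symmetric, so a new edge changes
$Y_{uv}$ by at most $L+1$.

\subsection{Complete vertices}

Before $\tau$, the codegree $Z_{uv}$ increases by one at rate $y_{uv}\le2T+1$ while
$uv$ is a non-edge, and it stays at zero if $uv$ is an edge. Apply
Lemma~\ref{lem:super} to $e^{2Z_{uv}}$ with $\beta=7(2T+1)$. As $\beta T\le\log n$,
the expectation of $e^{2Z_{uv}(\tau)}$ is at most $n$. By Markov's inequality,
\begin{equation}\label{eq:z}
\Pr\bigl(Z_{uv}(\tau)\ge L\text{ for some pair }uv\bigr)\le n^3e^{-2L}.
\end{equation}

\subsection{Accumulated error}

Let $F$ be one of the at most $n^2$ variables $p,q,x_{uv},y_{uv}$, and let $F^*$ be
its target, namely $t$, $1$, $1$ or $2t$ respectively. Let $\sigma=\tau$, except that
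for $x_{uv}$ and $y_{uv}$ we stop earlier if $uv$ becomes an edge. For $t<\sigma$,
equations \eqref{eq:crude} and \eqref{eq:dq}--\eqref{eq:dy} give
\begin{equation}\label{eq:drift}
\left|\cd F-\frac{dF^*}{dt}\right|\le(2t+4)\,\delta+2Lr .
\end{equation}

The jumps of $p,q,x_{uv},y_{uv}$ are at most $2n^{-3/2}$, $4r/n$, $2r^2\sqrt n$ and
$r(L+1)$ respectively, so all are at most $J=2Ln^{-0.48}$. Moreover $F\le2T+1$,
each object counted by $F$ is lost at rate at most $4T+3$, and the creation of new
objects contributes at most $4$ to $r\sum_f|\Delta_fF|$. So we may take $B=9T^2$ in
Lemma~\ref{lem:conc}. With $a=Ln^{-0.235}$ we have
\[
\frac{a^2}{4JBT}=\frac{Ln^{0.01}}{72T^3}\ge2L .
\]
Together with \eqref{eq:z}, this shows that with probability at least
$1-(2n^2+n^3)e^{-2L}\ge1-e^{-L}$ all codegrees at time $\tau$ are less than $L$, and
every $F$ satisfies
\[
F(t)=F(0)+\int_0^t\cd F\ \pm\ a\qquad\text{for all }t\le\sigma .
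\]

Assume this event holds. Initially $|F-F^*|\le2/n$, and $2/n+2LTn^{-0.49}\le a$. A
non-edge at time $t$ was a non-edge at all earlier times, so integrating
\eqref{eq:drift} gives
\[
\delta(t)\le2a+\int_0^t(2\xi+4)\,\delta(\xi)\,d\xi\qquad\text{for all }t\le\tau .
\]
By Gronwall's inequality, for $t\le\tau$,
\[
\delta(t)\le2a\,e^{t^2+4t}\le2e^{4T}Ln^{-0.225}\le Ln^{-0.22}<\frac1{\log n}.
\]
Thus neither stopping condition holds at time $\tau$. By right-continuity
$\tau=T$, and Theorem~\ref{thm:traj} is proved.

\section{Independent Sets}\label{sec:ind}

We prove Theorem~\ref{thm:ind}. Let $k=\lceil1.1\sqrt n\log n/s\rceil$, so that
$11\sqrt{n\log n}\le k\le23\sqrt{n\log n}$. Fix a set $K$ of $k$ vertices, and let
$W$ be the number of open pairs inside $K$.

A pair that is open at time $t$ should still be open at time $\xi$ with
probability about $e^{t^2-\xi^2}$, and so should be added by time $s$ with
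probability about $(s-t)r(t)$. If the pairs in $K$ behaved independently, none
would be added with probability about $\exp(-(s-t)rW)$. Leaving a little room, we
define
\[
\theta=0.99\,(s-t)\,r(t),\qquad
\Phi=\begin{cases}
e^{-\theta W}&\text{if $K$ is independent,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{claim}\label{cl:phi}
At all times $t<\min(\tau,s)$ we have $\cd\Phi\le n^{0.3}\,\Phi$.
\end{claim}

\begin{proof}
If $K$ contains an edge then both sides vanish, so suppose it does not. Adding any
of the $W$ open pairs inside $K$ sends $\Phi$ to $0$. Adding any other open pair $f$
multiplies $\Phi$ by $e^{\theta D_f}$, where $D_f$ is the number of open pairs inside
$K$ that conflict with $f$. Since $\theta'=2t\theta-0.99r$,
\begin{equation}\label{eq:phi}
\frac{\cd\Phi}{\Phi}=-(2t\theta+0.01r)\,W+r\sum_f\bigl(e^{\theta D_f}-1\bigr).
\end{equation}
Here and below, $f$ ranges over the open pairs not inside $K$. We need three facts
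about the numbers $D_f$.

First, counting conflicts from the side of $K$ gives
\begin{equation}\label{eq:first}
r\sum_fD_f\le\sum_{g\subseteq K\text{ open}}y_g\le(2t+\delta)\,W .
\end{equation}

Second, $D_f=0$ unless $f=vw$ with $v\in K$ and $w\notin K$. In that case $D_f$ is at
most the number $d_w$ of neighbors of $w$ in $K$. Hence
\[
\sum_fD_f(D_f-1)\le k\sum_wd_w(d_w-1)
=k\sum_{\substack{u,u'\in K\\ u\ne u'}}Z_{uu'}\le k^3L .
\]
By \eqref{eq:crude} we also have $\sum_fD_f\le2\sqrt n\,W\le k^3$, so
\begin{equation}\label{eq:second}
\sum_fD_f^2\le2k^3L .
\end{equation}

Third, $D_f\le Y_f$, and so \eqref{eq:crude} gives
\begin{equation}\label{eq:third}
\theta D_f\le(s-t)\,y_f\le(T-t)(2t+1)\le T^2 .
\end{equation}

Now $e^z-1\le z+z^2e^z$ for $z\ge0$, and $e^{T^2}=n^{0.01}$. Substituting
\eqref{eq:first}--\eqref{eq:third} into \eqref{eq:phi}, we obtain
\[
\frac{\cd\Phi}{\Phi}\le(\theta\delta-0.01r)\,W+2n^{0.01}\,r\theta^2k^3L .
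\]
The first term is at most $0$, because $\theta\le Tr$ and $\delta<1/\log n$. The
second is at most $2T^2n^{0.01-1.47+0.21}k^3=n^{0.25+o(1)}$.
\end{proof}

Apply Lemma~\ref{lem:super} with $\beta=n^{0.3}$ and $\sigma=\min(\tau,s)$. If
$\tau=T$ and $K$ is independent in $G(s)$, then $\sigma=s$ and $\Phi(\sigma)=1$, since
$\theta(s)=0$. The probability of this event is therefore at most
\[
e^{n^{0.3}T}\,\Phi(0)=\exp\left(n^{0.3}T-\frac{0.99\,s}{\sqrt n}\binom k2\right)
\le n^{-0.54k},
\]
where we used $sk/\sqrt n\ge1.1\log n$ and $0.99\cdot1.1/2>0.54$. There are
$\binom nk\le(en/k)^k\le n^{k/2}$ choices of $K$, and $n^{-0.04k}\le e^{-\sqrt n}$. This
proves Theorem~\ref{thm:ind}.

\section{The Discrete Process}\label{sec:steps}

The proof of Theorem~\ref{thm:main} does not use this section. Its purpose is to
recover Theorems 4 and 5 of \cite{b}, which are indexed by steps. Set
$m=\lfloor\frac1{32}n^{3/2}\sqrt{\log n}\rfloor$ and $t_i=i/n^{3/2}$.

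\begin{theorem}\label{thm:steps}
For $n$ sufficiently large the following hold.
\begin{itemize}
\item[(a)] With probability at least $1-e^{-\log^2n}$, we have $M\ge m$ and, for
every $i\le m$ and every non-edge $uv$ of $G_i$, the codegree $Z_{uv}$ is less than
$\log^2n$ and each of
\[
\left|\frac Q{n^2}-\frac{e^{-4t_i^2}}2\right|,\qquad
\left|\frac{X_{uv}}n-e^{-8t_i^2}\right|,\qquad
\left|\frac{Y_{uv}}{\sqrt n}-4t_ie^{-4t_i^2}\right|
\]
is less than $n^{-1/6}$.
\item[(b)] The probability that $M<m$ or $\alpha(G_m)>22\sqrt{n\log n}$ is less than
$\frac12e^{-n^{1/5}}$.
\end{itemize}
\end{theorem}

\noindent
The error terms in \cite{b} are $n^{-1/6}$ times functions that are at least $1$,
so (a) implies Theorem 4 there. Conditioning on an event of probability at least
$1/2$ at most doubles the bound in (b), which gives Theorem 5 there, with $22$ in
place of $161$.

\begin{proof}
On the event of Theorem~\ref{thm:traj}, for any admissible $L$, the graph $G(t)$ has
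$(t\pm1)n^{3/2}/2$ edges for all $t\le T$. Thus $G(T/2)\subseteq G_m\subseteq G(T)$.
Part (b) follows on taking $L=n^{0.21}$, and $s=T/2$ in Theorem~\ref{thm:ind}.

For (a), take $L=\log^2n$, so that $\delta\le n^{-1/5}$. Each $G_i$ with $i\le m$ equals
$G(t)$ for some $t\le T$. At that time $p=2t_i$, so $t=2t_i\pm n^{-1/5}$. By
definition,
\[
\frac Q{n^2}=\frac{e^{-t^2}}2\,q,\qquad \frac{X_{uv}}n=e^{-2t^2}x_{uv},\qquad
\frac{Y_{uv}}{\sqrt n}=e^{-t^2}y_{uv}.
\]
The functions $e^{-t^2}$, $e^{-2t^2}$ and $2te^{-t^2}$ have bounded derivatives, so all
three errors are $O(n^{-1/5})$.
\end{proof}

\section{Martingale Inequalities}\label{sec:mart}

Both lemmas rest on Dynkin's formula, which says that
\[
N(t)=F(t)-F(0)-\int_0^t\cd F
\]
is a martingale on $[0,T]$. Indeed, $N$ is the sum over all pairs $f$ of the integral
of a bounded predictable process against the compensated Poisson process of $f$.
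The integrand is $\Delta_fF$ if $f$ is open and $0$ otherwise, evaluated at the graph
just before time $t$. See \cite{dn} for background on these arguments.

\begin{proof}[Proof of Lemma~\ref{lem:super}]
The process $A(t)=\exp(-\int_0^t\beta)$ is positive, bounded, adapted and absolutely
continuous. By the product rule,
\[
d(AF)=A\,dN+A\,(\cd F-\beta F)\,dt .
\]
The first term integrates to a martingale, and the second is nonpositive before
$\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Let $\lambda=a/(2JBT)$, so that $\lambda J\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
before $\sigma$ we have
\[
\frac{\cd e^{\lambda F}}{e^{\lambda F}}
=\lambda\frac{\partial F}{\partial t}+r\sum_{f\text{ open}}\bigl(e^{\lambda\Delta_fF}-1\bigr)
\le\lambda\,\cd F+\lambda^2JB .
\]
By Lemma~\ref{lem:super}, $\exp(\lambda N(t)-\lambda^2JBt)$, stopped at $\sigma$, is a
positive supermartingale with initial value $1$. The maximal inequality gives
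\[
\Pr\Bigl(\sup_{t\le\sigma}N(t)\ge a\Bigr)\le e^{-\lambda a+\lambda^2JBT}
=e^{-a^2/(4JBT)} .
\]
The same argument applies to $-F$.
\end{proof}

\end{document}
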